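\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem*{introtheorem}{Theorem \ref{main}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{A short proof of the classification of\\ regular Kac-Moody superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hoyt's classification of the regular Kac-Moody superalgebras which have a simple isotropic root. It rests on one linear relation attached to a pair of adjacent isotropic vertices. It uses neither the theory of integrable modules nor the classification of contragredient Lie superalgebras of finite growth.
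\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A contragredient Lie superalgebra $\g(A)$ is regular Kac-Moody if $A$ is a generalized Cartan matrix and remains one under all sequences of odd reflections. When there is a simple isotropic root, this condition is very restrictive, as C.~Hoyt showed in \cite{H10}.

\begin{introtheorem}[Hoyt]
Let $A$ be indecomposable, and let $\g(A)$ have a simple isotropic root.
\begin{enumerate}
\item For symmetrizable $A$, being regular Kac-Moody is equivalent to having finite growth.
\item For non-symmetrizable $A$, the regular Kac-Moody superalgebras are exactly $q(n)^{(2)}$, $S(1,2,\alpha)$ for $\alpha\in\C\setminus\Z$, and $Q^{\pm}(m,n,t)$ for $m,n,t\in\Z_{\leq -1}$.
\end{enumerate}
\end{introtheorem}

This theorem is the main step in the Hoyt--Serganova classification of contragredient Lie superalgebras of finite growth \cite{HS07}, which extends work of Kac \cite{K78} and van de Leur \cite{L89}. It is surveyed in \cite{H16,S11} and used, for example, in \cite{G26,GHS24}. We know of no proof other than Hoyt's. The related condition of admitting all reflections is studied in \cite{A26} for bicharacters, the multiplicative counterpart of symmetric matrices.

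The proof in \cite{H10} enumerates the extensions of finite type diagrams to three, four, five, and then six or more vertices. It next shows that the remaining diagrams on the resulting list cannot be extended. This step uses a theorem of Kac and Wakimoto on integrable modules \cite{KW01}, a twisted version of that theorem, and separate case analyses for four families. Finite growth is obtained by comparison with van de Leur's list.

Our proof works locally in a diagram of arbitrary size. If $j,k$ are adjacent isotropic vertices and $v$ is adjacent to at least one of them, then
\[
-\frac{a_{jv}}{a_{jk}}-\frac{a_{kv}}{a_{kj}}\quad\text{is a positive integer.}
\]
In Section~\ref{sclass}, we use this relation to determine the neighbourhood of an isotropic vertex, and from it the whole diagram, provided that two special kinds of triangle do not occur. In Section~\ref{sSQ}, we show that these triangles cannot be extended, by applying the same relation to one edge after another. Section~\ref{sgrowth} proves both implications concerning growth directly. The only results quoted are the standard facts recalled in Section~\ref{sprelim} and the root systems of the finite-dimensional superalgebras \cite{K77}.

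Several ingredients come from \cite{H10}. The results on two and three vertices and the statements of Section~\ref{sSQ} appear there with other proofs. So do the observation that three ratios at an isotropic vertex cannot all be negative, and the device of moving an isotropic vertex along a path. The cyclic system in Proposition~\ref{Qext} is a matrix form of Hoyt's integrability conditions for $q(3)^{(2)}$ and $Q^\pm(m,n,t)$. Proposition~\ref{converse} is proved in \cite{HS07} by a different method.

\section{Preliminaries}\label{sprelim}

\subsection{Contragredient Lie superalgebras}

Let $A=(a_{ij})_{i,j\in I}$ be a finite complex matrix and $p:I\to\Z_2$ a parity function. Choose a realization $\mathfrak h$, with linearly independent $h_i\in\mathfrak h$ and $\alpha_i\in\mathfrak h^*$ such that $\alpha_j(h_i)=a_{ij}$. Take the Lie superalgebra generated by the even abelian algebra $\mathfrak h$ and by elements $X_i,Y_i$ of parity $p(i)$ and weights $\alpha_i,-\alpha_i$, subject to $[X_i,Y_j]=\delta_{ij}h_i$. Then $\g=\g(A)$ is its quotient by the largest ideal meeting $\mathfrak h$ trivially. In particular, \emph{an element of the subalgebra generated by the $X_i$ which commutes with every $Y_j$ is zero}.

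Grade $\g$ by $\deg X_i=-\deg Y_i=1$. It has \emph{finite growth} if $\dim\g_m$ is bounded by a polynomial in $|m|$. Rescaling the rows of $A$ does not change $\g$, and $A$ is \emph{symmetrizable} if some rescaling is symmetric.

For symmetric $A$, put $(\alpha_i,\alpha_j)=a_{ij}$ and choose $\rho$ with $2(\rho,\alpha_i)=a_{ii}$. Then, for some integers $c_\mu$,
\begin{equation}\label{denom}
\frac{\prod_{\mu\in\Delta_0^+}(1-e^{-\mu})^{\dim\g_\mu}}{\prod_{\mu\in\Delta_1^+}(1+e^{-\mu})^{\dim\g_\mu}}
=\sum_{(\mu,\mu)=2(\rho,\mu)}c_\mu e^{-\mu},
\end{equation}
where $\Delta_0^+$ and $\Delta_1^+$ are the even and odd positive roots. This is the expansion of the trivial character in Verma characters \cite[Proposition 9.8]{K90}. Its proof needs only the Casimir operator, which also exists for superalgebras \cite{K78}.

An index $i$ is \emph{isotropic} if $a_{ii}=0$ and $p(i)=1$. Whenever we give the value of an individual entry in a row with $a_{ii}\ne0$, that row is scaled so that $a_{ii}=2$.

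\begin{definition}\label{gcm}
We call $A$ a \emph{generalized Cartan matrix} if, for all $i\neq j$:
\begin{enumerate}
\item $a_{ij}=0$ when $a_{ii}=0$ and $p(i)=0$;
\item $a_{ij}\in 2^{p(i)}\Z_{\le0}$ when $a_{ii}=2$;
\item $a_{ij}=0$ when $a_{ji}=0$.
\end{enumerate}
\end{definition}

\subsection{Diagrams and reflections}

The \emph{diagram} $\Gamma$ of a generalized Cartan matrix is the pair $(A,p)$, up to rescaling rows and renumbering. We view it as a graph on $I$, with $i\sim j$ if $i\neq j$ and $a_{ij}\ne0$. Subdiagrams are always full. The \emph{ratios} at an isotropic vertex $k$ are the numbers $a_{ki}/a_{kj}$, for distinct neighbours $i,j$ of $k$. Inequalities, and the words ``positive'' and ``negative'', always include the assertion that the numbers are real.

The \emph{odd reflection} $r_k$ at an isotropic vertex $k$ changes the signs of $\alpha_k$ and $h_k$. For each $i\sim k$, it replaces $\alpha_i$ by $\alpha_i+\alpha_k$ and $h_i$ by $h_i+(a_{ik}/a_{ki})h_k$, and changes $p(i)$. (This is the normalization of \cite{GHS24}.) Thus row $k$ and column $k$ change sign,
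\begin{equation}\label{refl}
a'_{ij}=a_{ij}+a_{ik}+a_{ik}a_{kj}/a_{ki}\qquad(i\sim k,\ j\sim k,\text{ possibly }i=j),
\end{equation}
and no other entry changes. A form of \eqref{refl} which is independent of scaling is
\begin{equation}\label{basic}
\frac{a_{ij}}{a_{ik}}+\frac{a'_{ij}}{a'_{ik}}+\frac{a_{kj}}{a_{ki}}=-1 .
\end{equation}
The reflection $r_k$ is an involution. It preserves connectedness, symmetrizability and the ratios at $k$, and it can create or remove an edge only between two neighbours of $k$.

The new simple roots form a base of the same superalgebra, so that $\g(A')\cong\g(A)$ \cite[Section 4]{HS07}. The degree of a root is, up to sign, its $\ell^1$-norm with respect to the base. Since any two norms are equivalent, $r_k$ preserves finite growth.

Diagrams related by a sequence of odd reflections are \emph{equivalent}. We call $\Gamma$ and $\g(A)$ \emph{regular Kac-Moody} if $A$ and all matrices reached in this way are generalized Cartan matrices.

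\subsection{Classical diagrams and standard cycles}\label{sstandard}

Let $\e_1,\dots,\e_N$ be orthogonal vectors with $(\e_i,\e_i)=s_i=\pm1$, where both signs occur. Take the vectors $\e_i-\e_{i+1}$ for $1\le i<N$, together with at most one \emph{left end} and at most one \emph{right end} from the lists
\[
-\e_1,\quad -2\e_1,\quad -\e_1-\e_2\qquad\text{and}\qquad \e_N,\quad 2\e_N,\quad \e_{N-1}+\e_N .
\]
Vectors of square zero are odd, the ends $-\e_1$ and $\e_N$ may each have either parity, and the remaining vectors are even. The diagram of their Gram matrix is called \emph{classical}.

A vertex $i$ of degree at most two is \emph{standard} if it is isotropic with no ratio other than $-1$, or if it is even with $a_{ij}=-1$ for all $j\sim i$. By \eqref{refl}, reflection at a standard isotropic vertex does not change the graph, and it keeps standard vertices standard.

A \emph{standard cycle} is a cycle on $n\geq3$ standard vertices, at least one of which is isotropic. By the last remark it is regular Kac-Moody. It is symmetrizable exactly when $\prod_i a_{i,i-1}/a_{i,i+1}=1$, that is, when the number of isotropic vertices is even. The other standard cycles are the diagrams of $q(n)^{(2)}$.

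\section{Classification of connected regular Kac-Moody diagrams}\label{sclass}

In this section and the next, $\Gamma$ is a connected regular Kac-Moody diagram with an isotropic vertex.

\subsection{Subdiagrams with 2 or 3 vertices}

Let $i$ be a neighbour of an isotropic vertex $k$. The \emph{type} of $i$ at $k$ is $0$ if $i$ is isotropic, and $-a_{ik}$ otherwise. A vertex of type $1$ is necessarily even.

\begin{lemma}\label{types}
The type of $i$ at $k$ is $0$, $1$ or $2$. The reflection $r_k$ exchanges types $0$ and $1$, and preserves type $2$. If $i$ has type $2$, then:
\begin{enumerate}
\item[(a)] every neighbour of $i$ other than $k$ is a neighbour of $k$;
\item[(b)] $a_{kj}/a_{ki}\le-1$ for every neighbour $j\ne i$ of $k$, with strict inequality if $j\sim i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{basic}, $a_{ii}/a_{ik}+a'_{ii}/a'_{ik}=-2$. Each term is $0$ or $-2/l$ with $l\in\Z_{>0}$. So the terms are $0$ and $-2$, or both are $-1$. This proves the claims about types.

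For type $2$, formula \eqref{refl} gives $a'_{ii}=-a_{ii}$. If $j\neq k$ is not adjacent to $k$, then $a'_{ij}=a_{ij}$. Both $a_{ij}/a_{ii}$ and $a'_{ij}/a'_{ii}$ are $\le 0$, so $a_{ij}=0$. This is (a). For (b), the first two terms of \eqref{basic} are $\geq0$, and the first is positive if $j\sim i$.
\end{proof}

Let $j\sim k$ be isotropic. The \emph{coordinates} of a third vertex $v$ on the edge $jk$, at $j$ and at $k$ respectively, are
\[
x=-a_{jv}/a_{jk},\qquad y=-a_{kv}/a_{kj}.
\]
If $v$ is adjacent to $j$ or to $k$, then
\begin{equation}\label{edge}
x+y=1+d,\qquad d\in\Z_{\ge0}.
\end{equation}
Indeed, say $v\sim k$. Then \eqref{basic} gives \eqref{edge} with $d=a'_{jv}/a'_{jk}$. Since $j$ has type $1$ at $k$ in $r_k\Gamma$, we have $d=-a'_{jv}\in\Z_{\geq 0}$. We call $d$ the \emph{excess} of $v$ on $jk$.

If $v$ is not isotropic, put $b=-a_{vj}$ and $c=-a_{vk}$. When $c=1$, the reflection $r_k$ makes $v$ isotropic and $j$ non-isotropic. The new triple $(v,k,j)$ has data
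\begin{equation}\label{swap}
(b',c',d',y')=(d,\,1,\,b,\,1/y),
\end{equation}
where $d'=b$ because $r_k$ is an involution.

\begin{definition}
A triangle of isotropic vertices is a \emph{$D$-triangle} if its three excesses are zero, and a \emph{$Q$-triangle} if they are all positive. A triple $(j,k,v)$ as above with $v$ non-isotropic and $b=c=d=1$ is an \emph{$S$-triangle}.
\end{definition}

\begin{lemma}\label{three}
Let $j\sim k$ be isotropic, and let $v$ be adjacent to at least one of them. If $v$ is isotropic, then $\{x,y\}=\{0,1\}$, or $\{j,k,v\}$ is a $D$- or $Q$-triangle. Otherwise one of the following holds:
\begin{enumerate}
\item[(i)] $(x,y)=\bigl(\frac{b}{b+c},\frac{c}{b+c}\bigr)$;
\item[(ii)] up to exchanging $j$ and $k$, $(b,c)=(0,1)$ and $y\in\{2,3\}$;
\item[(iii)] $\{j,k,v\}$ is an $S$-triangle.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be isotropic. If $x=0$, then \eqref{edge} on $jk$ and on $vk$ shows that $y$ and $1/y$ are positive integers, so $y=1$. If the vertices form a triangle, the excesses on $jk$ and $vk$ are the entries $-a'_{jv}$ and $-a'_{vj}$ of $r_k\Gamma$. Hence they vanish together, and the same holds for any two edges.

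Let $v$ be non-isotropic. If $d=0$ and, say, $v\sim k$, then $a'_{vj}=0$ in $r_k\Gamma$. So \eqref{basic} reads $b/c-1/y=-1$, which gives (i).

Now let $d\ge1$, so that $x+y\ge2$. By Lemma~\ref{types}(b), $b=2$ implies $0<x\le1$, with $x<1$ if $c\ne0$. The symmetric statement holds for $c=2$. This excludes $(b,c)=(2,0),(0,2),(2,2)$, so we may assume $c=1$. Then $d\le2$ by \eqref{swap}. The case $b=0$ is (ii), and $b=d=1$ is (iii).

It remains to exclude $(b,d)=(2,2),(1,2),(2,1)$. In these cases $b=2$ implies $y>1$. Hence, by \eqref{swap}, $d=2$ implies $y<1$. So $(2,2)$ is impossible. For $(1,2)$ we get $y<1$ and, by symmetry, $x<1$, although $x+y=3$. Finally, $(2,1)$ reflects to $(1,2)$.
\end{proof}

We call $\Gamma$ \emph{tame} if no equivalent diagram contains an $S$- or $Q$-triangle.

\begin{corollary}\label{tame}
Let $\Gamma$ be tame, let $j\sim k$ be isotropic, and let $v\ne j$ be a neighbour of $k$.
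\begin{enumerate}
\item[(a)] Either $y>0$, or $\{j,k,v\}$ is a $D$-triangle.
\item[(b)] If $v\not\sim j$, then $y\in\{1,2,3\}$, and $y=1$ unless $v$ has type $1$ at $k$.
\end{enumerate}
\end{corollary}

\subsection{Tame diagrams: the neighbours of an isotropic vertex}

Scale a $D$-triangle $\{1,2,3\}$ so that $a_{12}=a_{21}$ and $a_{13}=a_{31}$. Then \eqref{edge} shows that its matrix is symmetric, with
\[
a_{23}=\sigma_1,\quad a_{13}=\sigma_2,\quad a_{12}=\sigma_3,\qquad\sigma_1+\sigma_2+\sigma_3=0 .
\]
We call a diagram \emph{exceptional} if it is equivalent to one of the following:
\begin{itemize}
\item a $D$-triangle;
\item a \emph{tetrahedron}: a $D$-triangle and an isotropic vertex $4$, with $a_{k4}=a_{4k}=\sigma_k$;
\item $\Theta(q_1,q_2)$, for $(q_1,q_2)=(1,2),(1,3),(2,2)$: a $D$-triangle and an even vertex $4$ adjacent only to $3$, with $a_{43}=-1$ and $a_{34}=-q_1a_{31}=-q_2a_{32}$;
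\item $\Theta^+$: the diagram $\Theta(1,2)$ and an even vertex $5$ adjacent only to $4$, with $a_{45}=a_{54}=-1$;
\item $G$: the three-vertex diagram of Lemma~\ref{three}(ii) with $y=3$.
\end{itemize}

\begin{lemma}\label{Dtri}
Let $T$ be a $D$-triangle in a tame diagram $\Gamma$. Unless $\Gamma$ is a tetrahedron, at most one vertex of $T$ has a neighbour outside $T$.
\end{lemma}

\begin{proof}
Write $T=\{1,2,3\}$. First suppose that no outside vertex forms a $D$-triangle with an edge of $T$. If $1$ has an outside neighbour $v$, then $a_{1v}/\sigma_2$ and $a_{1v}/\sigma_3$ are negative by Corollary~\ref{tame}(a), so $\sigma_2/\sigma_3>0$. Since $\sum\sigma_k=0$, this can happen at only one vertex of $T$.

Otherwise, an isotropic vertex $4$ is adjacent to two vertices of $T$. By Lemma~\ref{three}, every connected triple in $T\cup\{4\}$ has excess zero. On the edges of $T$ this says $a_{k4}+a_{l4}=-a_{kl}$, whence $a_{k4}=\sigma_k$. On the edges $k4$ it says that row $4$ is proportional to $(\sigma_1,\sigma_2,\sigma_3)$. So $T\cup\{4\}$ is a tetrahedron. Note that each row of a tetrahedron has sum zero.

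Suppose a fifth vertex $w$ is adjacent to it, say to $1$. The three numbers $a_{1w}/\sigma_k$ are not all negative, so $w$ forms a $D$-triangle with some edge at $1$. By the previous paragraph, $w$ forms a tetrahedron with both faces through this edge, and hence with every face. Then any three of the nonzero numbers $a_{12},a_{13},a_{14},a_{1w}$ have sum zero, which is absurd.
\end{proof}

At an isotropic vertex of degree at least three, some ratio fails to be negative, because three of the ratios have product $1$.

\begin{lemma}\label{fork}
Let $\Gamma$ be tame and not exceptional. Let $k$ be isotropic of degree at least three, and let $a_{ki}/a_{kj}$ be a ratio which is not a negative real number. Then $\{i,j,k\}$ is a $D$-triangle in $\Gamma$ or in $r_k\Gamma$, the vertices $i,j$ have no neighbours outside $\{i,j,k\}$, and
\[
a_{ki}=a_{kj}=-a_{kv}\quad\text{for every other neighbour $v$ of $k$.}
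\]
In particular, all ratios at $k$ are $\pm1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{types}(b), $i$ does not have type $2$. Applying $r_k$ if necessary, we make $i$ isotropic. Then $\{i,j,k\}$ is a $D$-triangle by Corollary~\ref{tame}(a), and $i,j$ have degree two by Lemma~\ref{Dtri}. For any other neighbour $v$ of $k$, Corollary~\ref{tame}(b) applies to $q_i=-a_{kv}/a_{ki}$ and $q_j=-a_{kv}/a_{kj}$. We obtain the following statement, which is unaffected by $r_k$. It therefore holds for every triple satisfying the hypothesis, in every diagram equivalent to $\Gamma$.
\begin{enumerate}
\item[$(*)$] The vertices $i,j$ have the same type at $k$, either $0$ or $1$. Each of their neighbours is $k$ or is adjacent to $k$. For every other neighbour $v$ of $k$, we have $q_i,q_j\in\{1,2,3\}$.
\end{enumerate}
It remains to prove that $q_i=q_j=1$, since then $r_k$ creates no edge from $i$ or $j$ to $v$.

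Suppose $q_j\ge2$, so that $v$ has type $1$. A fourth neighbour $v'$ of $k$ would have $a_{kv}/a_{kv'}>0$, and $(*)$ for the pair $v,v'$ would make $1/q_j$ an integer. So the neighbours of $k$ are $i,j,v$.

In $r_k\Gamma$ the vertex $v$ is isotropic. Consider coordinates at $v$ on the edge $vk$. By \eqref{swap}, those of $i$ and $j$ are $1-1/q_i$ and $1-1/q_j$, and $j$ has type $q_j-1$ at $v$. Any further neighbour of $v$ has coordinate $1$, $2$ or $3$. Hence the neighbours of $v$ other than $k$ have positive mutual ratios, and by $(*)$ there are at most two of them.

If $j$ is the only one, then $q_i=1$ and $\Gamma=\Theta(1,q_j)$. If there is a second one, $u$, then $j$ and $u$ have type $1$ at $v$ by $(*)$, so $q_j=2$. For $u=i$ we get $\Gamma=\Theta(2,2)$. For $u\ne i$ we have $q_i=1$, and $u$ is adjacent to neither $j$ nor $k$. Then $(*)$ shows that $u$ is a leaf and that the inverse of its coordinate is an integer. So this coordinate is $1$ and $\Gamma=\Theta^+$. In each case $\Gamma$ is exceptional, a contradiction.
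\end{proof}

\begin{corollary}\label{mixed}
Let $\Gamma$ be tame and not exceptional, let $j\sim k$ be isotropic, and let $v$ be a non-isotropic neighbour of $k$.
\begin{enumerate}
\item[(a)] If $v\sim j$, then $j$ and $k$ have degree two, $b=c$, and $x=y=\frac12$.
\item[(b)] If $v\not\sim j$ and $y\neq1$, then $y=2$ and $v$ is a leaf.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) By Lemma~\ref{three}(i), $0<x,y<1$. So $j$ and $k$ have degree two by Lemma~\ref{fork}. If $b\ne c$, say $(b,c)=(2,1)$, then $\Gamma=\{j,k,v\}$ by Lemma~\ref{types}(a). But then $r_k\Gamma=G$ by \eqref{swap}.

(b) By \eqref{swap}, the triple becomes a triangle in $r_k\Gamma$, with $(b',c')=(y-1,1)$. By (a), $y=2$ and the vertices $v,k$ have degree two there. Reflecting back removes the edge $vj$.
\end{proof}

\subsection{Tame diagrams: the general case}

\begin{proposition}\label{tameclass}
A tame diagram is exceptional, or a standard cycle, or equivalent to a classical diagram.
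\end{proposition}

\begin{proof}
Let $\Gamma$ be tame and not exceptional.

\medskip\noindent\textbf{Case 1:} \emph{In all equivalent diagrams, all ratios are $-1$.}
Then all isotropic vertices are standard, so the equivalent diagrams have the same graph. Let $J$ be the set of vertices which are isotropic in at least one of them. These vertices are standard in all of them. By Lemma~\ref{types}, a neighbour $i$ of $k\in J$ either lies in $J$ or is a leaf with $a_{ik}=-2$. So $\Gamma$ is a standard cycle or a path. A path of this kind is classical: number $J$ consecutively, put $s_{i+1}=-s_i$ exactly when $i$ is isotropic, and represent the leaves outside $J$ by $-\e_1$ and $\e_N$.

\medskip\noindent\textbf{Case 2:} \emph{In some equivalent diagram, some ratio is not $-1$.}
Define an \emph{arm} to be a classical subdiagram $\Lambda$ of a diagram equivalent to $\Gamma$ such that:
\begin{itemize}
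\item $N\ge3$ and $\Lambda$ has no right end;
\item $\e_{N-2}-\e_{N-1}$ and $\e_{N-1}-\e_N$ are isotropic;
\item no vertex of $\Lambda$ except $\e_{N-1}-\e_N$ has a neighbour outside $\Lambda$.
\end{itemize}

We first look for an arm. Let $a_{kv}/a_{kj}\ne-1$ be a ratio at $k$. By Lemma~\ref{types}(b), $j$ and $v$ do not both have type $2$. Using $r_k$, we may assume that $j$ is isotropic. By Lemma~\ref{three} and \eqref{swap}, after applying $r_k$ and exchanging $j,v$ if necessary, we may also assume that $\{j,k,v\}$ is a triangle.

If $v$ is isotropic, this is a $D$-triangle, and it is not all of $\Gamma$. By Lemmas~\ref{Dtri} and~\ref{fork}, exactly one of its vertices has outside neighbours, and the ratio of the triangle there is $\pm1$. It is not $-1$, since the $\sigma_i$ are nonzero. So the triangle is an arm with $N=3$ and left end $-\e_1-\e_2$.

If $v$ is not isotropic, apply Corollary~\ref{mixed}(a). For $b=c=1$, the reflection $r_k$ turns the triangle into an arm with $N=3$ and left end $-2\e_1$. For $b=c=2$, the triangle is the whole diagram by Lemma~\ref{types}(a). It is then the classical diagram $\{-\e_1-\e_2,\ \e_1-\e_2,\ \e_2\}$, and we are done.

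Now take an arm $\Lambda$ with as many vertices as possible, and put $j=\e_{N-2}-\e_{N-1}$ and $k=\e_{N-1}-\e_N$. If $k$ has no outside neighbour, we are done. Each outside neighbour has $y\in\{1,2,3\}$ by Corollary~\ref{tame}(b).

If there are several, their mutual ratios are positive. By Lemma~\ref{fork}, there are exactly two, they complete the diagram, and they are represented by $\e_N\pm\e_{N+1}$ for a suitable sign $s_{N+1}$.

Suppose there is just one, $v$. If $v$ has type $2$, then $y=1$ and $v$ is a leaf by Lemma~\ref{types}(a), so it is the right end $\e_N$. If $y\ne1$, then $v$ is the right end $2\e_N$ by Corollary~\ref{mixed}(b). In both cases the diagram is $\Lambda\cup\{v\}$, which is classical.

In the remaining case $y=1$ and $v$ has type $0$ or $1$. Then $\Lambda\cup\{v\}$ is classical with $v=\e_N-\e_{N+1}$. For type $0$ it is an arm. For type $1$ it becomes an arm after $r_k$, which exchanges $\e_{N-1}$ and $\e_N$ and changes no edge leaving $\Lambda\cup\{v\}$. This contradicts the maximality of $\Lambda$.
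\end{proof}

\subsection{Classification theorem}

\begin{theorem}[Hoyt]\label{main}
Let $A$ be indecomposable, and let $\g(A)$ have a simple isotropic root.
\begin{enumerate}
\item For symmetrizable $A$, being regular Kac-Moody is equivalent to having finite growth.
\item For non-symmetrizable $A$, the superalgebra $\g(A)$ is regular Kac-Moody exactly when its diagram is equivalent to one of the following.
\end{enumerate}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$q(n)^{(2)}$ & standard cycle on $n$ vertices & an odd number are isotropic\\
\hline
$S(1,2,\alpha)$ &
$\begin{pmatrix}0&\alpha&1-\alpha\\ \alpha&0&-1-\alpha\\-1&-1&2\end{pmatrix}$ &
$p=(1,1,0)$, \ $\alpha\in\C\setminus\Z$\\
\hline
$Q^\pm(m,n,t)$ &
$\begin{pmatrix}0&1&a\\ b&0&1\\1&c&0\end{pmatrix}$ &
$\begin{array}{c}p=(1,1,1),\ \ m,n,t\in\Z_{\le-1}\\ 1+a+1/b=m\\ 1+b+1/c=n\\ 1+c+1/a=t\end{array}$\\
\hline
\end{tabular}
\end{center}
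\end{theorem}

\begin{proof}
We combine Proposition~\ref{tameclass} with the next two sections, which do not depend on this theorem. The diagrams in the table are regular Kac-Moody and not symmetrizable, by Section~\ref{sstandard} and Lemmas~\ref{Slem} and~\ref{Qlem}.

Let $\Gamma$ be regular Kac-Moody. If it is tame, Proposition~\ref{tameclass} applies. If not, it is equivalent to an $S$- or $Q$-triangle by Propositions~\ref{Sext} and~\ref{Qext}, and such a triangle is in the table or is a standard cycle. So, up to equivalence, $\Gamma$ is in the table, or is classical, exceptional, or a symmetrizable standard cycle. Diagrams of the last three kinds are symmetrizable and have finite growth by Proposition~\ref{growth}. This proves (2) and one implication of (1). The other is Proposition~\ref{converse}.
\end{proof}

\section{The Lie superalgebras $S(1,2,\alpha)$ and $Q^{\pm}(m,n,t)$}\label{sSQ}

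\subsection{Extending an $S$-triangle}

Write the coordinates of an $S$-triangle as $(x,y)=(1-1/\alpha,\,1+1/\alpha)$. For $\alpha=\infty$ it is a standard cycle. For finite $\alpha$ it is the diagram of $S(1,2,\alpha)$.

\begin{lemma}\label{Slem}
For $\alpha\in\C\setminus\{0\}$, the matrix of $S(1,2,\alpha)$ is not symmetrizable. It is regular Kac-Moody exactly when $\alpha\notin\Z$.
\end{lemma}

\begin{proof}
Symmetrizability would mean $x=y$. The matrix is a generalized Cartan matrix unless $\alpha=\pm1$. By \eqref{refl}, $r_k$ takes $(j,k,v)$ to a triple $(k,v,j)$ of the same form with $x'=1/y$, that is, with parameter $\alpha+1$. Likewise $r_j$ gives the parameter $\alpha-1$.
\end{proof}

\begin{proposition}\label{Sext}
If $\Gamma$ contains an $S$-triangle $T$, then $\Gamma=T$.
\end{proposition}

\begin{proof}
Reflect repeatedly as in Lemma~\ref{Slem}. We get diagrams $\Gamma_t$, $t\ge0$, in which $T=(j_t,k_t,i_t)$ has parameter $\alpha+t$. Here $\Gamma_{t+1}=r_{k_t}\Gamma_t$ and $(j_{t+1},k_{t+1},i_{t+1})=(k_t,i_t,j_t)$. The coordinates of $i_t$ on $j_tk_t$ are $c_{t-1}/c_t$ and $c_{t+1}/c_t$, where $c_t=\alpha+t$, or $c_t=1$ if $\alpha=\infty$. Both tend to $1$.

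Suppose $v\notin T$ is adjacent to $T$. Then it is adjacent to $T$ in every $\Gamma_t$. Let $(\xi_t,\eta_t)$ be its coordinates on $j_tk_t$. By \eqref{edge}, $N_t=\xi_t+\eta_t\in\Z_{\ge0}$. If $N_t=0$, then $i_t$ is the only neighbour of $v$ in $T$, so $N_{t+1}\ge1$. Since $r_{k_t}$ preserves the ratios at $k_t$, we have $\xi_{t+1}=-\eta_tc_t/c_{t+1}$. Hence
\[
c_t\eta_t=c_0\eta_0+\sum_{s=1}^t c_sN_s .
\]
The real part of the right side grows at least quadratically if $\alpha$ is finite, and at least linearly if $\alpha=\infty$. Therefore $|\eta_t|\to\infty$ and $|\xi_t|\to\infty$.

For large $t$, the vertex $v$ is thus adjacent to $j_t$ and $k_t$, and it does not have type $2$ at $k_t$ by Lemma~\ref{types}(b). So $v$ is isotropic in $\Gamma_t$ for infinitely many $t$. Let $t\to\infty$ through these values, and drop the subscript. The ratios $a_{ki}/a_{kv}$, $a_{ji}/a_{jv}$ and $a_{kj}/a_{kv}$ tend to $0$. By \eqref{edge} on the edges $vk$ and $vj$, each of
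\[
a_{vi}/a_{vk},\qquad a_{vi}/a_{vj},\qquad a_{vj}/a_{vk}
\]
differs by $o(1)$ from a negative integer, so its argument tends to $\pi$. This is impossible, as the first is the product of the other two.
\end{proof}

\subsection{Extending a $Q$-triangle}

Index a $Q$-triangle by $\Z/3\Z$ and put $z_k=-a_{k,k-1}/a_{k,k+1}$. Then \eqref{edge} reads
\begin{equation}\label{Qeq}
z_k+1/z_{k+1}=1+d_k,\qquad d_k\in\Z_{\ge1}.
\end{equation}
These are the equations in Theorem~\ref{main}, with $(a,b,c)=-(z_1,z_2,z_3)$ and $(m,n,t)=-(d_1,d_2,d_3)$. Reversing the orientation of the triangle inverts the $z_k$.

\begin{lemma}\label{Qlem}
If all $d_k=1$, the only solution of \eqref{Qeq} is $z_1=z_2=z_3=1$, which gives $q(3)^{(2)}$. Otherwise there are exactly two solutions, both irrational: $Q^-$, with all $z_k>1$, and $Q^+$, with all $0<z_k<1$. Each solution gives a non-symmetrizable regular Kac-Moody diagram.
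\end{lemma}

\begin{proof}
Put $f_k(z)=1+d_k-1/z$. A solution is determined by $z_1$, which is a fixed point of the M\"obius transformation $f=f_1f_2f_3$. If all $d_k=1$, then $f$ is parabolic with fixed point $1$.

Otherwise, each $f_k$ maps $[1,\infty]$ increasingly into $[1,\infty)$, and $f(1)>1$. This gives a solution with all $z_k>1$. The same argument for the reversed triangle gives one with all $0<z_k<1$. Since $f\neq\mathrm{id}$, there are no others. They are irrational because $f$ is a hyperbolic element of $PSL_2(\Z)$.

By \eqref{refl}, reflection at $k$ gives a generalized Cartan matrix whose only isotropic vertex is $k$. So the diagram is regular Kac-Moody. Symmetrizability would require $z_1z_2z_3=-1$.
\end{proof}

\begin{proposition}\label{Qext}
If $\Gamma$ contains a $Q$-triangle $T$, then $\Gamma=T$.
\end{proposition}

\begin{proof}
Orient $T$ so that all $z_k\ge1$. Suppose $v\notin T$ is adjacent to $T$, and put $u_k=-a_{kv}/a_{k,k+1}$. The coordinates of $v$ on the edge $(k,k+1)$ are $u_k$ and $-u_{k+1}/z_{k+1}$. By \eqref{edge}, their sums $N_k$ are non-negative integers, not all zero. Going once around the triangle, we find
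\[
\Bigl(1-\frac1{z_1z_2z_3}\Bigr)u_k=N_k+\frac{N_{k+1}}{z_{k+1}}+\frac{N_{k+2}}{z_{k+1}z_{k+2}}>0 .
\]
So all $u_k>0$, and each second coordinate $-a_{k+1,v}/a_{k+1,k}$ is negative. By Proposition~\ref{Sext}, $\Gamma$ contains no $S$-triangle. Hence $v$ is isotropic by Lemma~\ref{three}. Now \eqref{edge} for the vertex $k$ on the edge $(v,k+1)$ gives $a_{vk}/a_{v,k+1}<0$ for all $k$. But the product of these three numbers is $1$.
\end{proof}

\section{Finite growth}\label{sgrowth}

\begin{lemma}\label{realize}
Let $A$ have no zero row. Suppose a finite-dimensional Lie superalgebra $L$ contains nonzero elements $E_i,F_i$ of parity $p(i)$ such that
\[
[E_i,F_j]=\delta_{ij}H_i,\qquad [H_i,E_j]=a_{ij}E_j
\]
for some $H_i\in L$. Then $\dim\g(A)_m\le\dim L$ for all $m\ne0$.
\end{lemma}

\begin{proof}
By symmetry we may take $m>0$. It suffices to show that $P(E)=0$ implies $P(X)=0$ for every Lie polynomial $P$ which is homogeneous of degree $m$. For $m=1$, bracket with $F_j$ and use $H_j\neq0$.

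For $m>1$, the relations give $[F_j,P(E)]=P_j(E)$ and $[Y_j,P(X)]=P_j(X)$, with the same polynomial $P_j$ of degree $m-1$. By induction, $P(X)$ commutes with every $Y_j$. Hence it is zero.
\end{proof}

\begin{proposition}\label{growth}
Classical diagrams, exceptional diagrams, and standard cycles with an even number of isotropic vertices are symmetrizable and define superalgebras of finite growth.
\end{proposition}

\begin{proof}
A single isotropic vertex gives $\mathfrak{gl}(1|1)$. In all other cases we apply Lemma~\ref{realize}. Let $L$ be general linear, orthosymplectic, $D(2,1,\alpha)$, $G(3)$ or $F(4)$, with its invariant form \cite[Section 2.5]{K77}. Suppose that $\beta_i$ are distinct roots of $L$, no two of which differ by a root. Then suitably scaled root vectors of weights $\pm\beta_i$ satisfy the relations of the lemma for the matrix $((\beta_i,\beta_j))$.

\medskip\noindent\emph{Cycles.} Let $U$ be a superspace with a basis of weights $\e_1,\dots,\e_N$, the $i$-th vector being odd when $s_i=-1$. Use the roots $\e_i-\e_{i+1}$, $i\in\Z/N\Z$, of $\mathfrak{gl}(U)$. The signs must change exactly at the isotropic vertices, which is possible because their number is even.

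\medskip\noindent\emph{Classical diagrams.} Take $L=\mathfrak{gl}(U\oplus U^*\oplus\C u_+\oplus\C u_-)$, where $\mathfrak{gl}(U)$ acts trivially on $u_\pm$. If the left end is omitted, the remaining vectors are simple roots of $\mathfrak{gl}(U)$, or of an orthosymplectic algebra containing it. This algebra acts on $U\oplus U^*$ or on $U\oplus U^*\oplus\C u_+$, for a suitable parity of $u_+$ and a supersymmetric or super skew-symmetric form. The same holds with the right end omitted and $u_-$ in place of $u_+$.

This gives all the relations except $[E_+,F_-]=[E_-,F_+]=0$, where $+$ and $-$ denote the right and left ends. Now $E_+$ kills $U\oplus\C u_-$ and has image in $U\oplus\C u_+$, while $F_-$ kills $U\oplus\C u_+$ and has image in $U\oplus\C u_-$. So $E_+F_-=F_-E_+=0$. The other relation follows in the same way, with $U^*$ in place of $U$.

\medskip\noindent\emph{Exceptional diagrams.} The diagram $\Theta(2,2)$ is classical, with signs $(1,-1,1)$ and ends $-\e_1-\e_2$ and $2\e_3$. The others are subdiagrams of the following three, which we give in the usual notation for the roots.
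\begin{itemize}
\item The tetrahedron, in $D(2,1,\alpha)$ with $(\e_k,\e_k)=\sigma_k/2$:
\[
\beta_4=-\e_1-\e_2-\e_3,\qquad \beta_k=-\beta_4-2\e_k\quad(k=1,2,3).
\]
\item $\Theta(1,3)$, in $G(3)$ with $(\e_i,\e_j)=3\delta_{ij}-1$ and $(\delta,\delta)=-2$:
\[
\beta_1=\e_3-\delta,\quad\beta_2=-\e_3-\delta,\quad\beta_3=\delta-\e_2,\quad\beta_4=\e_2-\e_1 .
\]
\item $\Theta^+$, in $F(4)$ with $(\e_i,\e_j)=\delta_{ij}$ and $(\delta,\delta)=-3$:
\begin{gather*}
\beta_1=\tfrac12(\delta+\e_1-\e_2-\e_3),\qquad\beta_2=\tfrac12(\delta-\e_1+\e_2+\e_3),\\
\beta_3=\tfrac12(-\delta+\e_1-\e_2+\e_3),\qquad\beta_4=\e_2-\e_3,\qquad\beta_5=-\e_1-\e_2 .
\end{gather*}
\end{itemize}
In each case no difference $\beta_i-\beta_j$ is a root, and the Gram matrix is the required one.
\end{proof}

\begin{proposition}\label{converse}
If $A$ is symmetrizable and $\g(A)$ has finite growth, then $\g(A)$ is regular Kac-Moody.
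\end{proposition}

\begin{proof}
Odd reflections preserve both hypotheses, so it suffices to show that $A$ is a generalized Cartan matrix. Condition 3 of Definition~\ref{gcm} is clear. Suppose that condition 1 or 2 fails for $i\ne j$. Then $a_{ij}\ne0$, and $a_{ij}$ is not the lowest weight of a finite-dimensional module over the algebra generated by $X_i,Y_i$, which is Heisenberg, $\mathfrak{sl}_2$ or $\mathfrak{osp}(1|2)$. Hence $(\operatorname{ad}X_i)^NX_j\neq0$, and $\dim\g_{N\alpha_i+\alpha_j}=1$ for all $N\ge0$.

Make $A$ symmetric. In \eqref{denom}, put $x=e^{-\alpha_i}$, $y=e^{-\alpha_j}$ and $e^{-\alpha_k}=0$ for $k\neq i,j$. Write the result as $R=\sum_{l\ge0}R_l(x)y^l$. The product gives $R_0=1-x$ and $R_1/R_0=-\sum_N x^N$, so $R_1=-1$. The sum shows that $x^Ny^l$ occurs only if
\[
N(N-1)a_{ii}+2Nl\,a_{ij}+l(l-1)a_{jj}=0 .
\]
For $l\geq1$ this equation has at most two solutions $N$. So every $R_l$ is a polynomial. Now
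\[
-\log\frac R{R_0}=\sum_{s\ge1}\frac1s\Bigl(\frac{y-R_2y^2-R_3y^3-\cdots}{1-x}\Bigr)^s .
\]
The coefficient of $y^l$ is $\frac1l(1-x)^{-l}$ plus a polynomial multiple of $(1-x)^{1-l}$. Hence, for fixed $l\geq 1$, the coefficient of $x^Ny^l$ is asymptotic to $N^{l-1}/l!$.

On the other hand, the product shows that this coefficient has absolute value at most $\sum_{s\mid l}\dim\g_{(N\alpha_i+l\alpha_j)/s}$. By finite growth, this is $O(N^r)$ with $r$ independent of $l$. Taking $l>r+1$ gives a contradiction.
\end{proof}

\end{document}
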